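\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Landau levels and solvmanifolds]{Landau levels and the twisted
index theorem for 3-dimensional solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

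\begin{document}

\begin{abstract}
We give an elementary proof of Marcolli's twisted index theorem for the
solvmanifold of a real quadratic field. Both sides of the formula are
additive, so it is enough to compare them for constant magnetic fields.
For these, a Fourier transform turns the Dirac operator into a pair of
weakly coupled harmonic oscillators with exactly one zero mode, and the
index is the Landau degeneracy of that mode. The proof uses no heat
kernels, no $KK$-theory and no earlier index formula. The bijectivity of
the twisted Kasparov map follows without appeal to the Baum--Connes
conjecture. We also give a short proof, with some corrections, of the
relation between the Shimizu $L$-function and the Lorentzian eta
function of the noncommutative torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1930 Landau \cite{Lan} found that each energy level of an electron in
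a plane with a constant magnetic field contains one state per quantum of
flux. This is the first instance of the twisted $L^2$-index theorem,
Gromov's extension \cite{Gro} of Atiyah's theorem \cite{At} to operators
that commute only with a projective action of the covering group.
Marcolli and Mathai \cite{MarMat}, \cite{Mat} used this theorem to
compute the range of the trace on the $K$-theory of twisted group
algebras, which labels the spectral gaps of magnetic Hamiltonians.
Marcolli \cite{Mar} then proved an odd version for the solvmanifold
$X_\epsilon$ of a real quadratic field, familiar from the work of
Atiyah--Donnelly--Singer \cite{ADS}. There the twisted group algebra is
the crossed product of a noncommutative torus with real multiplication
by a group of units.

\medskip

Our subject is this index theorem, Theorem 6.2 of \cite{Mar}. We know of
two earlier routes to it. The one taken in \cite{Mar} expresses the
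index as a von Neumann supertrace of the heat operator and evaluates the
small time limit by the local index theorem. The other is Schick's
formula \cite{Sch} for Dirac operators twisted by bundles of
$C^*$-modules, which combines $KK$-theory and a Chern--Weil calculus for
such bundles with the Atiyah--Singer theorem. Each takes a general index
theorem as input. We show that on $X_\epsilon$ this input can be
dispensed with, because Landau's count already determines the whole
formula. The argument relies on the torus bundle structure, and it does
not give the theorems of \cite{Gro}, \cite{Sch} for other manifolds.

\medskip

In \S \ref{Ssolv} we recall the definition of the index and observe that
the $K$-theory of $X_\epsilon\times S^1$ is rationally spanned by line
bundles of constant curvature. Twisting by one of these only changes the
strength of the magnetic field. In \S \ref{Slandau} we compute the index
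for a constant field directly. These two facts give the theorem in
\S \ref{Sindex}, where we also deduce that the Kasparov map is
bijective. That deduction uses the $K$-theory of the crossed product,
which was obtained from the Pimsner--Voiculescu sequence in \cite{Mar}
and, together with the trace, by B\"onicke--Chakraborty--He--Liao
\cite{BCHL}.

\smallskip

The individual devices are classical. Checking an additive formula on
generators is the oldest method of index theory. Oscillators appear in
Connes' index theorem for noncommutative tori \cite{Co}, and
$L^2$-indices on homogeneous spaces are analyzed through the Plancherel
decomposition in \cite{AtSch}, \cite{CoMo}. The use of a spectral gap to
pass from an approximate zero mode to an exact one follows Witten
\cite{Wit}. Our vanishing estimate is a model case of the one for high
powers of a line bundle on a symplectic manifold \cite{MaMa}, where the
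dimension of the kernel is then read off from the index theorem.

\smallskip

Finally, \S \ref{Sshimizu}, which is independent of the rest, treats the
other principal result of \cite{Mar}, the appearance of the Shimizu
$L$-function in a Lorentzian eta function. That statement needs some
corrections, which we point out there. Numbered references to \cite{Mar}
are to the arXiv version.

\section{The solvmanifold and its magnetic Dirac operators}\label{Ssolv}

Let $\K\subset\R$ be a real quadratic field with Galois involution
$\ell\mapsto\ell'$. Let $L=\Z+\Z\theta$ be a lattice in $\K$, and let
$V=\epsilon^\Z$, where $\epsilon>1$ is a totally positive unit with
$\epsilon L=L$. We embed $L$ in $\R^2$ by
$\ell\mapsto(\ell/(\theta'-\theta),\ell')$. The image $\Lambda$ then has
covolume one, the basis $\{1,\theta\}$ is positively oriented, and
$\epsilon$ acts by $A={\rm diag}(\epsilon,\epsilon^{-1})$.

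The group $\Gamma=S(\Lambda,V)=\Lambda\rtimes_A\Z$ acts on $\R^3$ by
$$ (\lambda,k)\cdot((x,y),t)=(\lambda+A^k(x,y),\,t+k). $$
The quotient is the solvmanifold $X_\epsilon$, a torus bundle over
$\R/\Z$. It has the global frame $\epsilon^t\partial_x$,
$\epsilon^{-t}\partial_y$, $\partial_t$. We set
$$ M=X_\epsilon\times S^1,\qquad \tilde M=\R^3\times S^1,\qquad
\Omega=dx\wedge dy,\qquad \Omega'=dt\wedge du, $$
where $u$ is the coordinate on $S^1=\R/\Z$. We orient $X_\epsilon$ by
$\Omega\wedge dt$ and $M$ by $\Omega\wedge\Omega'$. As fundamental
domain $\cF\subset\tilde M$ we take the product of a period
parallelogram of $\Lambda$ with $[0,1)\times S^1$.

\subsection{Magnetic translations}

The connection $d-\pi i\theta(x\,dy-y\,dx)$ on the trivial line bundle
over $\R^3$ has the $\Gamma$-invariant curvature
\begin{equation}\label{omega}
\omega_\epsilon=-2\pi i\,\theta\,\Omega .
\end{equation}
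It commutes with the magnetic translations
$$ T_\gamma f=e^{\pi i\theta\,\lambda\wedge(x,y)}\,f\circ\gamma^{-1},
\qquad \gamma=(\lambda,k), $$
where $\wedge$ is the determinant of two vectors. These satisfy
$T_\gamma T_{\gamma'}=\tilde\sigma(\gamma,\gamma')T_{\gamma\gamma'}$,
with
$$ \tilde\sigma((\lambda,k),(\eta,r))=
\exp(\pi i\theta\,\lambda\wedge A^k\eta). $$
This is the multiplier of \cite[\S 4.3]{Mar}, and $\omega_\epsilon$ is
its associated 2-form. We write $\cA=C^*(\Gamma,\tilde\sigma)$, and
$\tr$ for the canonical trace. From here to the end of \S \ref{Sformula}
the number $\theta$ enters only as a flux, and it may be replaced by any
real number.

\subsection{The twisted index}

Let $E$ be a hermitian vector bundle on $M$ with a unitary connection.
Let $\nabla$ be the tensor product of its lift to $\tilde M$ with the
magnetic connection, and set
$$ Y_1=\epsilon^t\nabla_x,\qquad Y_2=\epsilon^{-t}\nabla_y,\qquad
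Y_3=\nabla_t,\qquad Y_4=\nabla_u. $$
Up to terms of order zero, the chiral Dirac operator on sections of
$\C^2\otimes E$ over $\tilde M$ is
\begin{equation}\label{Dirac}
\cD_E=Y_4+i(\sigma_1Y_1+\sigma_2Y_2-\sigma_3Y_3)
=\sigma_2\begin{pmatrix} Y_1+iY_2 & Y_3-iY_4\\
Y_3+iY_4 & -Y_1+iY_2\end{pmatrix},
\end{equation}
with $\sigma_j$ the Pauli matrices. This fixes our sign conventions.

Since $\cD_E$ commutes with the $T_\gamma$, it defines an elliptic
operator on $M$ with coefficients in a bundle of $\cA$-modules (see
\cite[\S 3]{AW}). It therefore has an index $\Ind\cD_E\in K_0(\cA)$. We
need only the definition of this index and its stability \cite{MiFo}. As
a map between Sobolev $\cA$-modules, the operator is the direct sum of
an isomorphism and a map $N^+\to N^-$ of finitely generated projective
modules. One sets $\Ind\cD_E=[N^+]-[N^-]$. This class is additive and is
constant along homotopies of elliptic operators. In particular, it
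depends only on $[E]\in K^0(M)$, and it does not change if the $Y_j$ are
multiplied by positive constants.

Completing the modules with respect to $\tr$ gives back the operator on
$L^2$-sections over $\tilde M$. Its kernel and cokernel are those of the
completed map $N^+\to N^-$, so additivity of the von Neumann dimension
gives
\begin{equation}\label{L2ind}
[\tr](\Ind\cD_E)=\dim_\Gamma\Ker\cD_E-\dim_\Gamma\Ker\cD_E^* .
\end{equation}
Here, as in \cite{At}, an invariant subspace with orthogonal projection
$P$ has dimension $\Tr(1_\cF P1_\cF)$. This expression is unchanged by
any unitary gauge transformation on $\tilde M$, periodic or not.

\subsection{The Kasparov map and the odd Chern character}

For a smooth map $g:X_\epsilon\to U(N)$, set $\beta=g^{-1}dg$. Let $E_g$
be the bundle on $M$ whose sections are the maps
$f:X_\epsilon\times[0,1]\to\C^N$ with $f(\cdot,1)=g^{-1}f(\cdot,0)$. We
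give it the connection $d+u\beta$, smoothed at the seam if necessary.
Then $\cD_{E_g}=\partial_u+(1-u)D+u\,g^{-1}Dg$, where $D$ is the
magnetic Dirac operator on $\R^3$. This is the operator $\cD_g$ of
\cite[\S 6.2]{Mar}, and the twisted Kasparov map is the homomorphism
$$ \mu_{\tilde\sigma}:K^1(X_\epsilon)\to K_0(\cA),\qquad
\mu_{\tilde\sigma}[g]=\Ind\cD_{E_g}. $$

The curvature of $E_g$ is $F=du\wedge\beta+(u^2-u)\beta^2$, so that
$$ \ch(E_g)=\Tr e^{-F/2\pi i}=N+\left(\frac{\Tr\beta}{2\pi i}
+(u-u^2)\frac{\Tr\beta^3}{(2\pi i)^2}\right)\wedge du. $$
In terms of the odd Chern character
$\Ch(g)=\Tr\beta-\frac16\Tr\beta^3$, integration in $u$ gives
\begin{equation}\label{oddch}
\int_M e^{\theta\Omega}\ch(E_g)=\frac{-1}{(2\pi i)^2}
\int_{X_\epsilon}e^{\omega_\epsilon}\Ch(g).
\end{equation}

\subsection{Line bundles of constant curvature}\label{Sline}

Since $\det A=1$ and $1-A$ is injective, the Wang sequence shows that
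$H_2(X_\epsilon,\Z)$ is generated by the fiber, and that
$H^*(X_\epsilon,\Q)$ has the basis $1$, $dt$, $\Omega$,
$\Omega\wedge dt$. Thus $\Omega$ has integer periods, and there is a
hermitian line bundle $\cL$ on $X_\epsilon$ with curvature
$-2\pi i\Omega$. For $z=e^{2\pi it}$, the line bundle $E_z$ has
curvature $-2\pi i\Omega'$. On $M$ we set
$$ \cL_{m,n}=\cL^{\otimes m}\otimes E_z^{\otimes n}. $$

\begin{lem}\label{span}
The bundles $\cL_{m,n}$ with $\theta+m>0$ and $n>0$ span
$K^0(M)\otimes\Q$.
\end{lem}

\begin{proof}
The Chern character identifies $K^0(M)\otimes\Q$ with $H^{ev}(M,\Q)$,
which has the basis $1$, $\Omega$, $\Omega'$, $\Omega\wedge\Omega'$. We
have $\ch(\cL_{m,n})=(1+m\Omega)(1+n\Omega')$, so two values of $m$ and
two values of $n$ suffice.
\end{proof}

\section{Harmonic oscillators and Landau levels}\label{Slandau}

We now compute the index for the bundles $\cL_{m,n}$. Every Fourier mode
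of the Dirac operator turns out to be a copy of one operator in the
plane, which we study first.

\subsection{Two weakly coupled oscillators}

On $L^2(\R^2,dq\,ds)$, with $\kappa=1/4$, consider
\begin{equation}\label{model}
a=\frac{e^{\kappa s}\partial_q+e^{-\kappa s}q}{\sqrt2},\qquad
b=\frac{\partial_s+s}{\sqrt2},\qquad
Q=\begin{pmatrix} a&-b^*\\ b&a^*\end{pmatrix}.
\end{equation}
We give $Q$ and its formal adjoint $Q^*$ their maximal domains. Both are
of Dirac type for a multiple of the complete metric
$ds^2+e^{-2\kappa s}dq^2$. Cutting off with functions of small gradient
and then mollifying shows that $C_c^\infty$ is a core for both. Hence
they are Hilbert space adjoints of each other.

For fixed $s$, the operator $a$ is an ordinary annihilation operator in
the variable $q$, and $b$ is one in the variable $s$. The normalized
ground states of $b$ and $a$ are, respectively,
$$ h(s)=\pi^{-1/4}e^{-s^2/2},\qquad
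\varphi_s(q)=e^{-\kappa s/2}h(e^{-\kappa s}q). $$
The operators $b^*b$ and $a^*a$ in one variable have simple spectrum
$0,1,2,\dots$. It follows that
\begin{equation}\label{gap}
\dist(f,\C h)\le\|bf\|,\qquad \dist(f,\C\varphi_s)\le\|af\|
\end{equation}
for test functions $f$ of the relevant variable.

\begin{lem}\label{osc}
We have $\Ker Q^*=0$ and $\dim\Ker Q=1$.
\end{lem}

\begin{proof}
Set $\delta=\kappa/\sqrt2<1/4$. The commutation relations are
$$ [a,a^*]=[b,b^*]=1,\qquad [a,b]=\delta a^*,\qquad [a^*,b]=\delta a. $$
For a test vector $v=(\psi,\chi)$, write
$\Sigma=\|a\psi\|^2+\|b\psi\|^2+\|a\chi\|^2+\|b\chi\|^2$. Expanding the
norms and completing a square in each line, we find
\begin{align}
\|Q^*v\|^2&=\Sigma+\|v\|^2-2\delta\re\langle a\psi,\chi\rangle
\ \ge\ (1-\delta^2)\|v\|^2, \label{est1}\\
\|Qv\|^2&=\Sigma+2\|\chi\|^2+2\delta\re\langle\psi,a\chi\rangle
\label{est2}\\
&\ge\|a\psi\|^2+\|b\psi\|^2+\|\chi\|^2-\delta^2\|v\|^2. \notag
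\end{align}
By \eqref{est1}, $\Ker Q^*=0$.

If $\Ker Q$ were also zero, the polar decomposition would make $Q^*Q$
and $QQ^*$ unitarily equivalent, and the bound \eqref{est1} would hold
for $Q$ as well. Now
$\partial_s\varphi_s=\kappa(e^{-2\kappa s}q^2-\frac12)\varphi_s$ has
norm $\delta$ in $L^2(dq)$. So the unit vector
$v_0=(h(s)\varphi_s(q),0)$ satisfies
$$ \|Qv_0\|^2=\tfrac12\|h\,\partial_s\varphi_s\|^2
=\tfrac12\delta^2<1-\delta^2 . $$
Therefore $\Ker Q\neq0$.

For the upper bound, take a test vector $v=(\psi,\chi)$ and set
$f(s)=\int\varphi_s(q)\psi(q,s)\,dq$. Then
$$ bf=\int\varphi_s\,b\psi\,dq
+\frac1{\sqrt2}\int(\partial_s\varphi_s)\,\psi\,dq, $$
and \eqref{gap} gives
$$ \|\psi-f\varphi_s\|\le\|a\psi\|,\qquad
\dist(f,\C h)\le\|b\psi\|+\delta\|v\|. $$
By \eqref{est2}, each of $\|a\psi\|$, $\|b\psi\|$, $\|\chi\|$ is at most
$\|Qv\|+\delta\|v\|$. Hence
$$ \dist(v,\C v_0)\le\|\chi\|+\|a\psi\|+\|b\psi\|+\delta\|v\|
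\le3\|Qv\|+4\delta\|v\|. $$
The inequality between the outer terms extends to the domain of $Q$.
Since $4\delta<1$, no nonzero vector of $\Ker Q$ is orthogonal to $v_0$.
Thus $\dim\Ker Q\le1$.
\end{proof}

\subsection{The degeneracy of the zero mode}

\begin{prop}\label{landau}
If $p=\theta+m>0$ and $n>0$, then $[\tr](\Ind\cD_{\cL_{m,n}})=pn$.
\end{prop}

\begin{proof}
We first choose a gauge. A hermitian line bundle with connection on
$\R^3$ is determined by its curvature. So the lift of $\cL^{\otimes m}$,
twisted by the magnetic connection, is the trivial bundle with
connection $d-2\pi ip\,x\,dy$. Multiplication by $e^{2\pi intu}$ makes
the sections of $E_z^{\otimes n}$ over $\tilde M$ periodic in $u$, and
it turns $d+2\pi inu\,dt$ into $d-2\pi int\,du$. We may therefore
compute \eqref{L2ind} with
$$ \nabla=d-2\pi i(p\,x\,dy+n\,t\,du). $$
On the Fourier mode $e^{2\pi i(\xi y+ku)}$, with
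$(\xi,k)\in\R\times\Z$, we then have
$$ Y_1=\epsilon^t\partial_x,\quad iY_2=2\pi\epsilon^{-t}(px-\xi),\quad
Y_3=\partial_t,\quad iY_4=2\pi(nt-k). $$

Put $R=\kappa^{-1}\log\epsilon$. Without changing the index, replace
$Y_j$ by $r_jY_j$, where
$$ r_1=r_2=\frac1{\sqrt{4\pi p}},\qquad r_3=\frac1{\sqrt2\,R},\qquad
r_4=\frac{R}{2\sqrt2\,\pi n}, $$
and call the resulting operator $\cD$. In the variables
$$ q=c_k(x-\xi/p),\qquad s=R(t-k/n),\qquad\text{with }
c_k=\sqrt{2\pi p}\;\epsilon^{-k/n}, $$
we get $r_1Y_1+ir_2Y_2=a$ and $r_3Y_3+ir_4Y_4=b$. By \eqref{Dirac},
$\cD$ acts on every mode as $\sigma_2Q$.

Lemma \ref{osc} now gives $\Ker\cD^*=0$. Let $w$ be a unit vector
spanning $\Ker Q$, and let $w_{\xi,k}(x,t)=(Rc_k)^{1/2}w(q,s)$ be the
corresponding unit vector in $L^2(dx\,dt)$. Then $\Ker\cD$ is the range
of the isometry $W$ defined on $L^2(\R\times\Z)$ by
$$ Wf=\sum_k\int f(\xi,k)\,e^{2\pi i(\xi y+ku)}\,w_{\xi,k}(x,t)\,d\xi. $$
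Its dimension $\Tr(1_\cF WW^*1_\cF)$ is the squared Hilbert--Schmidt
norm of $1_\cF W$. Using $|d\xi|=(p/c_k)\,|dq|$ and the fact that
$\Lambda$ has covolume one, we obtain
\begin{align*}
\dim_\Gamma\Ker\cD
&=\int_\cF\Big(\sum_k\int|w_{\xi,k}(x,t)|^2\,d\xi\Big)\,dx\,dy\,dt\,du\\
&=p\sum_k\int_0^1\!\!\int|w(q,R(t-k/n))|^2\,dq\,R\,dt\ =\ pn,
\end{align*}
because the intervals $[-k/n,1-k/n)$ cover the line exactly $n$ times.
\end{proof}

\section{The index formula and the range of the trace}\label{Sindex}

\subsection{The index formula}\label{Sformula}

We can now prove Theorem 6.2 of \cite{Mar}.

\begin{thm}\label{main}
For every vector bundle $E$ on $M$ we have
\begin{equation}\label{even}
[\tr](\Ind\cD_E)=\int_Me^{\theta\Omega}\ch(E).
\end{equation}
In particular, for every $[g]\in K^1(X_\epsilon)$,
\begin{equation}\label{odd}
[\tr](\mu_{\tilde\sigma}[g])=\frac{-1}{(2\pi i)^2}
\int_{X_\epsilon}\hat A\;e^{\omega_\epsilon}\Ch(g).
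\end{equation}
\end{thm}

\begin{proof}
Both sides of \eqref{even} are homomorphisms $K^0(M)\to\R$. On the
bundles $\cL_{m,n}$ of Lemma \ref{span} the right side is $(\theta+m)n$,
and so is the left side, by Proposition \ref{landau}. Hence they agree
on all of $K^0(M)$. Taking $E=E_g$ and using \eqref{oddch} gives
\eqref{odd}, since $\hat A=1$ in dimension three.
\end{proof}

\subsection{Bijectivity of the Kasparov map}

It remains to see that the numbers \eqref{odd} exhaust the range of the
trace. Here we use that $\theta$ is irrational. Let
$\cA_\theta\subset\cA$ be the rotation algebra generated by the
$T_{(\lambda,0)}$. By \cite{PV}, \cite{Rie}, the trace is an isomorphism
$K_0(\cA_\theta)\to\Z+\Z\theta$, and $\lambda\mapsto[T_{(\lambda,0)}]$
is an isomorphism $\Lambda\to K_1(\cA_\theta)$.

\begin{cor}\label{range}
Both of the maps
$$ K^1(X_\epsilon)\xrightarrow{\ \mu_{\tilde\sigma}\ }K_0(\cA)
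\xrightarrow{\ [\tr]\ }\Z+\Z\theta $$
are isomorphisms.
\end{cor}

\begin{proof}
For the second map we follow \cite{BCHL}. We have
$\cA=\cA_\theta\rtimes\Z$, and the Pimsner--Voiculescu exact sequence
\cite{PV} contains
$$ K_0(\cA_\theta)\longrightarrow K_0(\cA)\longrightarrow\Lambda
\xrightarrow{\ 1-A^{-1}\ }\Lambda. $$
The last arrow is injective, so the first is surjective. Its composite
with $[\tr]$ is an isomorphism onto $\Z+\Z\theta$, hence so is $[\tr]$.

Let $P:X_\epsilon\to M_N(\C)$ be a smooth projection with range $\cL$,
and let $g=zP+1-P$. Then $E_g$ is the sum of $\cL_{1,1}$ and a bundle
pulled back from $X_\epsilon$. By \eqref{even}, the classes
$\mu_{\tilde\sigma}[z]$ and $\mu_{\tilde\sigma}[g]$ have traces $\theta$
and $\theta+1$. Thus $\mu_{\tilde\sigma}$ is surjective. As
$X_\epsilon$ is a closed oriented 3-manifold,
$K^1(X_\epsilon)\cong H^1(X_\epsilon,\Z)\oplus H^3(X_\epsilon,\Z)
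\cong\Z^2$, and a surjection $\Z^2\to\Z^2$ is bijective.
\end{proof}

The range $\Z+\Z\theta$ agrees with \cite{BCHL}. In Lemma 6.1 and
Proposition 6.3 of \cite{Mar}, the flux and the range are given with
$\theta/(\theta'-\theta)$ in place of $\theta$. That number is the flux
per unit area for the embedding $\ell\mapsto(\ell,\ell')$, and it has to
be multiplied by the signed area $\theta'-\theta$ of the fiber. Theorem
\ref{main} itself holds for every real flux.

\section{The Lorentzian eta function and the Shimizu
$L$-function}\label{Sshimizu}

Let $N(\ell)=\ell\ell'$. The two series that occur in this section are
$$ L(\Lambda,V,s)=\sum_{\ell\in(L\smallsetminus\{0\})/V}
\frac{\sign N(\ell)}{|N(\ell)|^s},\qquad
Z_\epsilon(s)=\sum_{k\in\Z}(\epsilon^{2k}+\epsilon^{-2k})^{-s}. $$
The first is the Shimizu $L$-function.

\subsection{The Krein triple}

We recall the data of \cite[\S 8]{Mar}. Let $\cV$ be the $\K$-vector
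space with basis $e_{\ell,\pm}$, for $\ell\in L$, and with the pairing
$(v,w)=\sum_jv_j'w_j$. The adjoint $B^\dag$ of an operator is the Galois
conjugate of its transpose. Either real embedding of $\K$ gives a real
Hilbert space with orthonormal basis $e_{\ell,\pm}$.

Fix $\nu\in\K$ of norm one and set
$\varpi(\eta,\ell)=\nu^{\eta\wedge\ell}$, the determinant being taken in
the basis $\{1,\theta\}$. The twisted group algebra $\K(\Lambda,\varpi)$
acts by
$R^\varpi_\eta e_{\ell,\pm}=\varpi(\eta,\ell)e_{\eta+\ell,\pm}$. The
Lorentzian Dirac operator $\cD_\K$ acts on the span of $e_{\ell,+}$,
$e_{\ell,-}$ by
$$ \cD_\ell=\begin{pmatrix}0&\ell\\ \ell'&0\end{pmatrix},\qquad
\cD_\ell^\dag=\cD_\ell,\qquad \cD_\ell^2=N(\ell). $$

We have $(R^\varpi_\eta)^\dag=R^\varpi_{-\eta}=(R^\varpi_\eta)^{-1}$ and
$[\cD_\K,R^\varpi_\eta]=\cD_\eta R^\varpi_\eta$. So $R^\varpi_\eta$ and
$[\cD_\K,R^\varpi_\eta]$ multiply the pairing by $1$ and $N(\eta)$,
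respectively, as do their conjugates by any Krein isometry. For all
these operators $B$, the quantity $(Bv,Bv)$ is thus bounded below on
$(v,v)=1$. This is the boundedness condition for a Lorentzian
$\K$-spectral triple. It must be read as a condition on the generators,
which is how it is checked in \cite{Mar}. Indeed it fails for
$B=1+R^\varpi_\eta$ with $\eta\ne0$, as the vectors
$\frac35e_{0,+}-\frac45\epsilon^ke_{\eta,+}$ show.

\subsection{The eta function}

The remaining conditions ask for an operator $U$ on $\cV$ with
$U^\dag=U^{-1}$ and $U^\dag\cD_\K U=\cD_\K$, whose closure in the real
Hilbert space is unbounded and self-adjoint, and for which the series
$$ \eta_{\cD_\K}(s)=\sum_{\ell\neq0}\frac{\sign m(\ell)}{|m(\ell)|^{s/2}},
\qquad m(\ell)=\sum_\pm\langle Ue_{\ell,\pm},\cD_\K^2Ue_{\ell,\pm}\rangle,
$$
converges absolutely for large $s$. The two spinor components are added
before the power is taken, as in the computation of
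\cite[Corollary 8.16]{Mar}. The operator $U_\epsilon$ used there is
unbounded with square one, so it cannot be self-adjoint. We use a
different one.

\begin{prop}\label{eta}
There is an operator $U$ with these properties such that, for $\re s>2$,
$$ \eta_{\cD_\K}(s)=L(\Lambda,V,s/2)\,Z_\epsilon(s/2). $$
\end{prop}

\begin{proof}
For $\ell\ne0$, let $\rho(\ell)$ be the integer $k$ with
$\epsilon^{2k}\le|\ell/\ell'|<\epsilon^{2k+2}$. Set $\rho(0)=0$, and
view $\rho$ as a diagonal operator. The involution
$Se_{\ell,\pm}=\pm e_{-\ell,\pm}$ has a symmetric rational matrix and
commutes with $\rho$ and $\cD_\K$. Set
$$ U=\epsilon^{\rho}\,\frac{1+S}2+\epsilon^{-\rho}\,\frac{1-S}2. $$
This operator commutes with $\cD_\K$. It is a direct sum of finite
symmetric blocks with eigenvalues $\epsilon^{\pm k}$, so its closure is
self-adjoint and unbounded. Since $\epsilon'=\epsilon^{-1}$, it
satisfies $U^\dag=U^{-1}$. For $\ell\neq0$ the vectors
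$\frac12(1+S)e_{\ell,\pm}$ and $\frac12(1-S)e_{\ell,\pm}$ are orthogonal
and have squared norm $\frac12$, so
$$ m(\ell)=N(\ell)\,(\epsilon^{2\rho(\ell)}+\epsilon^{-2\rho(\ell)}). $$
Along each nonzero $V$-orbit $N$ is constant and $\rho$ takes every
integer value once. The series therefore factors as stated. It converges
absolutely for $\re s>2$, because $|N(\ell)|$ is comparable to
$\ell^2+\ell'^2$ on the set $\rho=0$.
\end{proof}

The operator extracted in \cite[\S 7.4]{Mar} from the fiberwise part of
the Dirac operator of $X_\epsilon$ acts on the mode $\ell\neq0$ by
$$ \sign N(\ell)\,|N(\ell)|^{1/2}
(\epsilon^{\rho(\ell)}\sigma_1+\epsilon^{-\rho(\ell)}\sigma_2). $$
On the positive eigenline of the matrix in parentheses, its eigenvalue
is $\sign m(\ell)\,|m(\ell)|^{1/2}$. Its restriction to these lines thus
has the same eta function $\eta_{\cD_\K}$.

\subsection{The value at zero}

Recall that $L(\Lambda,V,s)$ has an analytic continuation that is
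regular at $s=0$ (see \cite{ADS}).

\begin{cor}
We have $\Res_{s=0}\eta_{\cD_\K}(s)=2L(\Lambda,V,0)/\log\epsilon$.
\end{cor}

\begin{proof}
Summing a geometric series gives
$$ Z_\epsilon(s/2)=\frac2{\epsilon^s-1}+2^{-s/2}
+2\sum_{k\ge1}\epsilon^{-ks}\left((1+\epsilon^{-4k})^{-s/2}-1\right). $$
The last sum is holomorphic for $\re s>-4$, and the first term has
residue $2/\log\epsilon$ at $s=0$.
\end{proof}

The factor $2$ comes from the argument $s/2$, and it is missing in
\cite[Corollary 8.18]{Mar}.

\begin{thebibliography}{99}

\bibitem{At} M.F.~Atiyah, {\em Elliptic operators, discrete groups and
von Neumann algebras}, Ast\'erisque 32--33 (1976) 43--72.

\bibitem{ADS} M.F.~Atiyah, H.~Donnelly, I.M.~Singer, {\em Eta
invariants, signature defects of cusps, and values of $L$-functions},
Ann. of Math. 118 (1983) 131--177.

\bibitem{AtSch} M.F.~Atiyah, W.~Schmid, {\em A geometric construction of
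the discrete series for semisimple Lie groups}, Invent. Math. 42 (1977)
1--62.

\bibitem{AW} S.~Azzali, C.~Wahl, {\em Two-cocycle twists and
Atiyah--Patodi--Singer index theory}, arXiv:1312.6373.

\bibitem{BCHL} C.~B\"onicke, S.~Chakraborty, Z.~He, H.-C.~Liao, {\em
Isomorphism and Morita equivalence classes for crossed products of
irrational rotation algebras by cyclic subgroups of $SL_2(\Z)$},
J. Funct. Anal. 275 (2018), arXiv:1711.05055.

\bibitem{Co} A.~Connes, {\em $C^*$-alg\`ebres et g\'eom\'etrie
diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980)
A599--A604.

\bibitem{CoMo} A.~Connes, H.~Moscovici, {\em The $L^2$-index theorem for
homogeneous spaces}, Bull. Amer. Math. Soc. 1 (1979) 688--690.

\bibitem{Gro} M.~Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge
theory}, J. Differential Geom. 33 (1991) 263--292.

\bibitem{Lan} L.~Landau, {\em Diamagnetismus der Metalle}, Z. Phys. 64
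(1930) 629--637.

\bibitem{MaMa} X.~Ma, G.~Marinescu, {\em The spin$^c$ Dirac operator on
high tensor powers of a line bundle}, Math. Z. 240 (2002) 651--664.

\bibitem{Mar} M.~Marcolli, {\em Solvmanifolds and noncommutative tori
with real multiplication}, Commun. Number Theory Phys. 2 (2008),
arXiv:0711.2036.

\bibitem{MarMat} M.~Marcolli, V.~Mathai, {\em Twisted index theory on
good orbifolds, I: noncommutative Bloch theory}, Commun. Contemp. Math.
1 (1999) 553--587.

\bibitem{Mat} V.~Mathai, {\em Heat kernels and the range of the trace on
completions of twisted group algebras}, with an appendix by
I.~Chatterji, arXiv:math/0606790.

\bibitem{MiFo} A.~Mishchenko, A.~Fomenko, {\em The index of elliptic
operators over $C^*$-algebras}, Math. USSR Izv. 15 (1980) 87--112.

\bibitem{PV} M.~Pimsner, D.~Voiculescu, {\em Exact sequences for
$K$-groups and Ext-groups of certain cross-product $C^*$-algebras},
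J. Operator Theory 4 (1980) 93--118.

\bibitem{Rie} M.A.~Rieffel, {\em $C^*$-algebras associated with
irrational rotations}, Pacific J. Math. 93 (1981) 415--429.

\bibitem{Sch} T.~Schick, {\em $L^2$-index theorems, $KK$-theory, and
connections}, New York J. Math. 11 (2005) 387--443.

\bibitem{Wit} E.~Witten, {\em Supersymmetry and Morse theory},
J. Differential Geom. 17 (1982) 661--692.

\end{thebibliography}
\end{document}
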